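\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\Ne{\mathcal{N}}
\def\eps{\varepsilon}

\begin{document}

\title[Critical and supercritical exponential problems]{Critical and supercritical exponential elliptic problems in higher dimensional annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u+\lambda u=f(x,u)$ in a bounded or unbounded annulus of $\R^N$, $N\ge3$. Boscaggin, Colasuonno, Noris and Sani found positive nonradial solutions when $f$ grows more slowly than every $e^{\alpha u^2}$, by working in a cone of axially symmetric monotone functions. We reach the critical growth $e^{u^2}$ and, under an explicit quantitative condition, arbitrary growth. The proofs rest on an isoperimetric inequality in the cone. It also leads to the sharp Trudinger--Moser inequality there, which was left open: the best exponent is $\kappa=4\pi|\mathbb S^{N-2}|R_0^{N-2}$, where $R_0$ is the inner radius, and the integrand can be raised to $u^4e^{\kappa u^2}$. As a result, a nonlinearity behaving like $u^\gamma e^{u^2}$ has a ground state in the cone for every annulus exactly when $\gamma>3$.
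\end{abstract}

\maketitle

\section{Introduction}

This paper deals with positive solutions of
\begin{equation}\label{eq:main}
-\Delta u+\lambda u=f(x,u),\qquad u\in H^1_0(A),
\end{equation}
where $f$ is superlinear and
\[
A:=\{x\in\R^N:\ R_0<|x|<R_1\},\qquad 0<R_0<R_1\le\infty,\quad N\ge3 .
\]
Throughout, $\lambda>0$, and $\lambda=0$ is also allowed if $A$ is bounded. When $f$ is radial, radial solutions are available without any restriction on its growth. Our aim is to find nonradial ones for nonlinearities which grow like $e^{u^2}$ or faster.

For $f=u^{p-1}$ with $p$ above the Sobolev exponent, nonradial solutions were obtained by Boscaggin, Colasuonno, Noris and Weth \cite{BCNW1,BCNW2} and by Cowan and Moameni \cite{CM}. These authors work in a cone $\K$ of axially symmetric functions which decrease from the equator to the poles. Such cones have since been used for the H\'enon equation \cite{GG} and for nodal solutions \cite{KMM1}, again with power nonlinearities. For a Neumann problem with $f=u(e^{u^2}-1)$ we refer to \cite{KMM2}.

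Functions in $\K$ behave like functions of two variables. Boscaggin, Colasuonno, Noris and Sani \cite{BCNS} used this to treat nonlinearities which are $o(e^{\alpha u^2})$ for every $\alpha>0$. Their model problem is
\begin{equation}\label{eq:model}
-\Delta u+\lambda u=u^{\beta-1}\bigl(e^{u^\beta}-1\bigr),\qquad u>0\ \text{ in }A,\qquad u\in H^1_0(A).
\end{equation}
By \cite[Theorem 1.1]{BCNS}, it has a nonradial solution if
\begin{equation}\label{eq:old}
1+\frac NH\le\beta<2,\qquad H:=\Bigl(\frac{N-2}{2}\Bigr)^2+\lambda R_0^2,
\end{equation}
with strict inequality on the left when $\lambda=0$. The condition $\beta<2$ comes from a Trudinger--Moser inequality in $\K$, whose sharp form is left open in \cite[Remark 4.4]{BCNS}.

We pass the threshold $\beta=2$. Let $\|u\|^2:=\int_A(|\nabla u|^2+\lambda u^2)\,dx$ and
\[
\Lambda:=\inf_{u\in H^1_0(A)\setminus\{0\}}\frac{\|u\|^2}{\int_A|x|^{-2}u^2\,dx},\qquad
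\ell_0:=\min\Bigl\{\frac{R_1-R_0}{2},\frac1{\sqrt\lambda}\Bigr\}.
\]
The substitution $u=|x|^{(2-N)/2}w$ shows that $\Lambda\ge H+\pi^2/\log^2(R_1/R_0)$, the last term being $0$ if $R_1=\infty$.

\begin{theorem}\label{thm:model}
Let $\beta\ge1+N/\Lambda$. Problem \eqref{eq:model} has a bounded nonradial solution in each of the following cases:
\begin{itemize}
\item[(i)] $\beta<2$;
\item[(ii)] $R_0\ge40(N-2)\max\{1,1/\ell_0\}$ and $2\le\beta<2+\eps$, for a suitable $\eps=\eps(A,\lambda)>0$;
\item[(iii)] $\beta\ge2$, $\ell_0\ge4^\beta$ and $R_0\ge4^{\beta+1}(N-2)$.
\end{itemize}
\end{theorem}

Case (i) contains \eqref{eq:old}. The use of $\Lambda$ in place of $H$ is due to \cite{CM} for pure powers. The main novelty lies in (ii) and (iii). There the lower bound on $\beta$ is automatic if $N\ge8$, or $\lambda R_0^2\ge N$, or $R_1\le2R_0$. In particular, outside a large ball there is a nonradial solution for $\beta=2$ and any $\lambda>0$, and for any $\beta>2$ if $0<\lambda\le16^{-\beta}$.

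Some condition on the size of $A$ is needed for solutions of least energy. Indeed, we prove that for $\beta=2$ there is no ground state in $\K$ when the annulus is small. In contrast, the nonlinearity $u^{p-1}e^{u^\beta}$ with $p>4$ requires no size condition up to and slightly beyond $\beta=2$, see Corollary \ref{cor}. The constants in (ii) and (iii) are not optimal, and we do not know whether \eqref{eq:model} has nonradial solutions of some other kind for all annuli and all $\beta\ge\max\{2,1+N/\Lambda\}$.

The critical case should be compared with the planar theory \cite{dFMR,dFR}, where the borderline growth is $u^{-1}e^{u^2}$. Here it is $u^3e^{u^2}$. The reason is that concentration is cheapest on the shortest available orbit, the equator of the inner sphere, where $u$ has to vanish. The role of the shortest orbit in Moser-type constants was observed on a solid torus in \cite{CL}. For slightly supercritical planar problems, see the recent perturbative construction in \cite{dPGM}.

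\section{Statements of the main results}

Let $r:=|x|$ and $\theta:=\arcsin(|x_N|/r)\in[0,\pi/2]$. We call a function \emph{admissible} if it is nonnegative, depends only on $(r,\theta)$ and is nonincreasing in $\theta$. The cone of \cite{BCNW1,BCNS} is
\[
\K:=\{u\in H^1_0(A):\ u\text{ is admissible}\}.
\]
It is closed and convex. We write $\|\cdot\|_q$ for the $L^q$-norm and set
\[
n:=N-2,\qquad \omega:=|\mathbb S^{N-2}|,\qquad \kappa:=4\pi\omega R_0^{\,n}.
\]
Our first result answers the question in \cite[Remark 4.4]{BCNS}.

\begin{theorem}\label{thm:TM}
Let $q\ge2$ and $\alpha>0$. Then
\[
\sup_{u\in\K,\ \|u\|\le1}\int_Au^qe^{\alpha u^2}\,dx<\infty
\]
if and only if either $\alpha<\kappa$, or $\alpha=\kappa$ and $q\le4$. Moreover, the supremum of $\int_A(e^{\alpha u^2}-1)\,dx$ over the same set is finite if and only if $\alpha\le\kappa$.
\end{theorem}

We turn to \eqref{eq:main}. We always assume that
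\begin{itemize}
\item[$(f_1)$] $f\in C(A\times[0,\infty))$, and $f(\cdot,s)$ is positive, bounded and admissible for every $s>0$;
\item[$(f_2)$] for some $p>2$, the map $s\mapsto f(x,s)/s^{p-1}$ is nondecreasing on $(0,\infty)$ for every $x\in A$.
\end{itemize}
No upper bound at infinity is imposed. With $F(x,s):=\int_0^sf(x,t)\,dt$, we have $pF\le sf$, and $f\le C_Ms^{p-1}$ for $s\le M$. Hence
\[
J(u):=\frac12\|u\|^2-\int_AF(x,u)\,dx
\]
is finite on $\K\cap L^\infty(A)$. For $T\in(0,\infty]$ let
\begin{gather*}
\Ne:=\Bigl\{u\in\K\cap L^\infty(A):\ u\ne0,\ \|u\|^2=\int_Af(x,u)u\,dx\Bigr\},\\
c_T:=\inf\{J(u):\ u\in\Ne,\ \|u\|_\infty\le T\},\qquad c:=c_\infty .
\end{gather*}
A \emph{$T$-ground state} is a positive solution $u\in\Ne$ of \eqref{eq:main} with $\|u\|_\infty<T$ and $J(u)=c_T$. For $T=\infty$ we speak of a \emph{ground state}. Finite values of $T$ are needed for \eqref{eq:model} with $\beta>2$, because then $c=0$, see Remark \ref{rem:zero}.

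The following criterion involves only the values of $f$ for $s\le T$.

\begin{theorem}\label{thm:local}
Let $q\ge p$ and let $\alpha,b,k,C_0>0$ satisfy
\begin{equation}\label{eq:level}
\alpha b<\Bigl(\frac12-\frac1q\Bigr)\kappa .
\end{equation}
There is $T_0>k$, depending only on $p,q,\alpha,b,k,C_0,A,\lambda$, with the following property. If $T_0\le T<\infty$, $c_T\le b$ and, for all $x\in A$,
\begin{equation}\label{eq:hyp}
f(x,s)\le C_0e^{\alpha s^2}\ \text{ for }s\in[0,T],\qquad qF(x,s)\le sf(x,s)\ \text{ for }s\in[k,T],
\end{equation}
then there is a $T$-ground state $u$, and $\|u\|_\infty<T_0$. If these assumptions hold for all large $T$, there is a ground state.
\end{theorem}

Suppose that $f=o(e^{\alpha s^2})$ uniformly in $x$ for every $\alpha>0$, as in \cite{BCNS}. Taking $q=p$, $b>c$ and $\alpha$ small, we see that a ground state always exists. For critical growth we have the following alternative.

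\begin{theorem}\label{thm:crit}
Let $f(x,s)=\nu g(s)$, where $\nu>0$ and $g(s)s^{-\gamma}e^{-s^2}$ has a finite positive limit as $s\to\infty$. Then $c\le\kappa/2$, and a ground state exists if $c<\kappa/2$. Moreover:
\begin{itemize}
\item[(i)] if $\gamma>3$, then $c<\kappa/2$ for all $A$, $\lambda$ and $\nu$;
\item[(ii)] if $\gamma\le3$ and $A$ is bounded, there is $\nu_0=\nu_0(A,g)>0$ such that no ground state exists for $\nu<\nu_0$ and any $\lambda\ge0$.
\end{itemize}
\end{theorem}

Replacing $A$ by $tA$ amounts to multiplying $\lambda$ and $\nu$ by $t^2$. Thus (ii) says that there is no ground state in small annuli of a given shape. This applies to \eqref{eq:model} with $\beta=2$, where $\gamma=1$.

The next theorem allows any growth at infinity. Let
\[
\Theta_T:=\frac{\int_0^Ts\,\inf_xf(x,s)\,ds}{\sup_xf(x,T)},\qquad W_\ell:=\Bigl(1+\frac{2\ell}{R_0}\Bigr)^n .
\]

\begin{theorem}\label{thm:super}
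Let $f(x,s)\ge\nu s^{p-1}$ for all $x,s$, with $\nu>0$. If $T\in(0,\infty)$ and $0<\ell\le(R_1-R_0)/2$ satisfy
\begin{equation}\label{eq:size}
\nu\ell^2>4\Theta_T\left(\frac{2eW_\ell\,(1+\lambda\ell^2/p)}{p\,\Theta_T}\right)^{p/2},
\end{equation}
then there is a $T$-ground state.
\end{theorem}

Since $\Theta_T$ does not change when $f$ is multiplied by a constant, \eqref{eq:size} holds in any annulus for all multiples of $f$ beyond an explicit one. Finally, we have symmetry breaking.

\begin{theorem}\label{thm:break}
If $f$ is radial in $x$ and $p\ge2+2N/\Lambda$, then every $T$-ground state, $0<T\le\infty$, is nonradial.
\end{theorem}

Theorems \ref{thm:local} and \ref{thm:break} give the nonradial solution of \cite[Theorem 2.5]{BCNS} with no differentiability assumption on $f$. Indeed, the condition $s\,\partial_sf\ge\delta f$ required there is $(f_2)$ with $p=\delta+1$. Besides Theorem \ref{thm:model}, we obtain the following.

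\begin{corollary}\label{cor}
Let $p>4$ and $p\ge2+2N/\Lambda$. There is $\eps>0$ such that, for $f=s^{p-1}e^{s^\beta}$ and every $\beta\in(0,2+\eps)$, problem \eqref{eq:main} has a bounded positive nonradial solution.
\end{corollary}

We do not use Orlicz spaces. Instead, we truncate $f$ and bound the maximum of the resulting solution. Truncation is a classical device for nonlinearities of unrestricted growth, see for instance \cite{AM}. What makes it sharp enough here is an isoperimetric inequality in $\K$ with the constant $\kappa$. Section \ref{sec:ineq} contains this inequality and the proof of Theorem \ref{thm:TM}. Theorems \ref{thm:local}--\ref{thm:super} are proved in Section \ref{sec:ex}. In Section \ref{sec:rad} we prove Theorem \ref{thm:break}, Theorem \ref{thm:model} and Corollary \ref{cor}.

\section{Inequalities in the cone}\label{sec:ineq}

Functions in $\K$ are extended by zero outside $A$. For a function of $(r,\theta)$ we have
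\[
\int u\,dx=2\omega\int_0^\infty\!\!\int_0^{\pi/2}u\,r^{n+1}\cos^n\theta\,d\theta\,dr .
\]
Let $Z:=x_1\partial_N-x_N\partial_1$ and $Q:=\{x_1>0,\ x_N>0\}$. If $u\in W^{1,1}_{\rm loc}$ depends only on $(r,\theta)$, then $Zu$ is odd in $x_1$ and in $x_N$, and $Zu=x_1(r\cos\theta)^{-1}\partial_\theta u$ in $Q$. So $u$ is nonincreasing in $\theta$ if and only if $Zu\le0$ in $Q$.

\subsection{The isoperimetric inequality}

\begin{proposition}\label{prop:iso}
If $g\in W^{1,1}(\R^N)$ is admissible and vanishes in $B_{R_0}$, then
\[
\kappa\|g\|_2^2\le\|\nabla g\|_1^2 .
\]
\end{proposition}

\begin{proof}
By scaling we take $R_0=1$.

\emph{Step 1: reduction to level sets.} Consider a mollifier $\varphi(|x|^2)$, where $\varphi$ is smooth and convex on $[0,\infty)$ and vanishes for large arguments. Convolution with it commutes with $Z$. For $x\in Q$, the convolution of $Zg$ at $x$ is the integral over $y\in Q$ of $Zg(y)$ times
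\[
\varphi(d)-\varphi(d+4x_1y_1)-\varphi(d+4x_Ny_N)+\varphi(d+4x_1y_1+4x_Ny_N),\qquad d=|x-y|^2 .
\]
This factor is nonnegative by convexity, so admissibility is preserved. Using also a radial cut-off, a small dilation and Fatou's lemma, we may assume $g\in C_c^\infty(\{r>1\})$. After multiplying by $1+\eps\cos^2\theta$, we may also assume $\partial_\theta g<0$ wherever $g>0$ and $0<\theta<\pi/2$. Since $\|g\|_2\le\int_0^\infty|\{g>t\}|^{1/2}dt$, by the coarea formula it suffices to prove
\[
|\partial E|^2\ge4\pi\omega|E|
\]
for $E=\{g>t\}\neq\emptyset$, where $t>0$ is a regular value.

Up to a null set, $E=\{\theta<\vartheta(r)\}$. The function $\vartheta:[1,\infty)\to[0,\pi/2]$ is continuous, has compact support in $(1,\infty)$, and is smooth on the open set where $0<\vartheta<\pi/2$. Put
\[
h:=\int_0^{\vartheta}\cos^n\theta\,d\theta,\qquad\sigma:=\cos^n\vartheta,\qquad P:=\frac{|\partial E|}{2\omega},\qquad V:=\frac{|E|}{2\omega}=\int_1^\infty r^{n+1}h\,dr .
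\]
Over that open set the graph of $\vartheta$ generates a part of $\partial E$, so $h'$ is integrable there. Elsewhere $h$ takes only two values. Hence $h$ is absolutely continuous, and
\begin{equation}\label{eq:per}
P\ge\int_{\{h>0\}}r^n\sqrt{\sigma^2+r^2h'^2}\,dr .
\end{equation}
We have to show that $P^2\ge2\pi V$.

\emph{Step 2: the main estimate.} Suppose that some $\tau\ge0$ satisfies
\begin{equation}\label{eq:tau}
1-\sigma\le\tau h\ \text{ on }(1,\infty),\qquad\tau+\sqrt{1+\tau^2}\le\frac{n\pi}2 .
\end{equation}
Let $Y:=\max rh(r)$, attained at $r_*$. Let $y:=rh/Y\in[0,1]$ and $\Gamma(y):=\int_0^y\sqrt{1-t^2}\,dt$. We have
\[
\sqrt{\sigma^2+r^2h'^2}\ge\sigma y+\operatorname{sgn}(r_*-r)\sqrt{1-y^2}\,rh',
\]
and the right-hand side vanishes a.e.\ on $\{h=0\}$. Moreover,
\[
\sqrt{1-y^2}\,rh'=Y\Bigl(\frac{d}{dr}\Gamma(y)-\frac{y\sqrt{1-y^2}}r\Bigr).
\]
We insert this in \eqref{eq:per} and integrate by parts on $(1,r_*)$ and on $(r_*,\infty)$. The boundary terms add up to $\frac\pi2Yr_*^n$. Writing $r_*^n=1+n\int_1^{r_*}r^{n-1}dr$, we find
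\begin{equation}\label{eq:calib}
P\ge\int_1^\infty r^n\sigma y\,dr+\frac\pi2Y+Y\int_1^\infty r^{n-1}B\,dr,
\end{equation}
where
\[
B:=\begin{cases}n\bigl(\frac\pi2-\Gamma(y)\bigr)-y\sqrt{1-y^2}&\text{if }r<r_*,\\ n\Gamma(y)+y\sqrt{1-y^2}&\text{if }r>r_*.\end{cases}
\]
Now $\frac\pi4y\le\Gamma(y)\le\frac\pi4$, and
\[
y\sqrt{1-y^2}+\tau y^2\le\tfrac12\bigl(\tau+\sqrt{1+\tau^2}\bigr)\le\tfrac{n\pi}4 .
\]
In particular $\tau\le n\pi/4$, and $B\ge\tau y^2$ in both cases. On the other hand, \eqref{eq:tau} gives
\[
r^n\sigma y\ge r^ny-\tau r^nhy=\frac{r^{n+1}h}Y-\tau Yr^{n-1}y^2 .
\]
So \eqref{eq:calib} yields $P\ge V/Y+\pi Y/2\ge\sqrt{2\pi V}$.

\emph{Step 3: choice of $\tau$.} The quotient $(1-\cos^n\vartheta)/\int_0^\vartheta\cos^n\theta\,d\theta$ increases with $\vartheta$, because the quotient $n\tan\vartheta$ of the derivatives does. It is therefore at most $1/I_n$, where $I_n:=\int_0^{\pi/2}\cos^n\theta\,d\theta$. If $n\ge2$, the identity $nI_nI_{n-1}=\pi/2$ and the bound $I_{n-1}\le1$ give $1/I_n\le2n/\pi$. Then \eqref{eq:tau} holds with $\tau=2n/\pi$, since
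\[
\frac2\pi+\sqrt{\frac14+\frac4{\pi^2}}<1.45<\frac\pi2 .
\]
If $n=1$, the quotient equals $\tan(\vartheta/2)$. When $\max\vartheta\le\pi/4$ we take $\tau=\sqrt2-1$, for which $\tau+\sqrt{1+\tau^2}<1.5$.

\emph{Step 4: the remaining case.} Let $N=3$, so that $2\omega=4\pi$, and let $\bar h:=\max h=h(\rho)>1/\sqrt2$. As in \eqref{eq:per},
\[
|\partial E\cap B_\rho|\ge4\pi\int_1^\rho r^2|h'|\,dr\ge4\pi\bar h .
\]
Also $|\partial B_\rho\setminus E|=4\pi(1-\bar h)\rho^2$ and $|B_\rho\setminus E|\ge\frac{4\pi}3(1-\bar h)\rho^3$. The classical isoperimetric inequality for $E\cup B_\rho$ and the convexity of $t^{3/2}$ give
\[
3V+(1-\bar h)\rho^3\le\bigl(P-\bar h+(1-\bar h)\rho^2\bigr)^{3/2}\le\bar h^{-1/2}(P-\bar h)^{3/2}+(1-\bar h)\rho^3 .
\]
Since $\bar h(P-\bar h)^3\le\frac{27}{256}P^4$, we conclude that
\[
V\le\frac{\sqrt3}{16\bar h}P^2\le\frac{\sqrt6}{16}P^2<\frac{P^2}{2\pi}.\qedhere
\]
\end{proof}

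\subsection{Estimates for level sets}

We now apply Talenti's method \cite{Ta}. Estimates of the types \eqref{eq:log} and \eqref{eq:BM} are known in the plane, see \cite{IMM} and \cite{BM}. For $u\in\K\setminus\{0\}$ let
\[
M:=\operatorname{ess\,sup}u,\qquad\mu(t):=|\{u>t\}|,\qquad D(t):=\int_{\{u>t\}}|\nabla u|^2dx .
\]

\begin{lemma}\label{lem:level}
For $0<s<t<M$ we have
\begin{equation}\label{eq:cap}
\mu(t)\le\mu(s)\exp\bigl(-\kappa(t-s)^2/D(s)\bigr).
\end{equation}
Suppose in addition that $u$ is bounded and $-\Delta u+\lambda u=h$, with $h\in L^2(A)$ and $0\le h\le G$ for a constant $G$. Then
\begin{gather}
-\mu'\ge\kappa/G\quad\text{a.e.\ in }(0,M),\label{eq:dens}\\
(M-k-1)^2\le\frac{D(k)}\kappa\log\frac{G\mu(k)}\kappa\quad\text{if }0<k<M-1,\label{eq:log}\\
\mu(t)\le|A|\,e^{-\kappa t/\|h\|_1}\quad\text{for }t>0,\text{ if $A$ is bounded}.\label{eq:BM}
\end{gather}
\end{lemma}

\begin{proof}
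Apply Proposition \ref{prop:iso} to $g=\min\{(u-s)_+,t-s\}$. By the Cauchy--Schwarz inequality,
\[
\kappa(t-s)^2\mu(t)\le(\mu(s)-\mu(t))(D(s)-D(t)).
\]
Hence $\kappa\mu\le\mu'D'$ a.e.\ in $(0,M)$. As $\mu$ and $D$ are nonincreasing,
\[
\kappa(t-s)^2\le\Bigl(\int_s^t\sqrt{\mu'D'/\mu}\Bigr)^2\le D(s)\log\frac{\mu(s)}{\mu(t)},
\]
which is \eqref{eq:cap}. Testing the equation with $g$ and letting $t\downarrow s$ gives
\[
-D'(s)\le\int_{\{u>s\}}h\,dx\le\min\{G\mu(s),\|h\|_1\}\quad\text{for a.e.\ }s .
\]
Together with $\kappa\mu\le\mu'D'$, this proves \eqref{eq:dens} and \eqref{eq:BM}. Finally, \eqref{eq:dens} gives $\mu(M-1)\ge\kappa/G$, and \eqref{eq:log} follows from \eqref{eq:cap} with $s=k$ and $t=M-1$.
\end{proof}

If $\|u\|\le1$, then \eqref{eq:cap} gives $\mu(1+t)\le Ce^{-\kappa t^2}$ for $t>0$. This proves the bound in Theorem \ref{thm:TM} for $\alpha<\kappa$. In particular, $\|u\|_q\le C_q\|u\|$ on $\K$ for every $q\ge2$.

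The next two facts are essentially contained in \cite{BCNW2,BCNS}. We include short proofs.

\begin{lemma}\label{lem:cone}
{\rm(i)} A bounded sequence in $\K$ has a subsequence which converges to an element of $\K$, weakly in $H^1_0(A)$ and strongly in $L^q(A)$ for all $q\in(2,\infty)$.

{\rm(ii)} If $h\in L^2(A)$ is admissible, the solution $v\in H^1_0(A)$ of $-\Delta v+\lambda v=h$ belongs to $\K$.
\end{lemma}

\begin{proof}
(i) Let $\chi$ be a radial cut-off equal to $0$ in $B_\rho$ and to $1$ outside $B_{\rho+1}$. Proposition \ref{prop:iso}, applied to $(\chi u)^2$ with $\rho$ in place of $R_0$, gives $\|\chi u\|_4^4\le C\rho^{-n}\|u\|^4$. The claim follows from Rellich's theorem and interpolation.

(ii) We can approximate $h$ in $L^2$ by finite sums of admissible products $a(r)b(\theta)\in C_c^\infty(A)$. As $\K$ is closed, we may assume $h\in C_c^\infty(A)$. Then $v\ge0$, and $v$ depends only on $(r,\theta)$ by uniqueness. Difference quotients along the rotations generated by $Z$ show that $Zv\in H^1_0(A)$ and $(-\Delta+\lambda)Zv=Zh$. Since $Zv$ is odd in $x_1$ and $x_N$, we may test with $(Zv)_+\mathbf 1_Q$. This gives $Zv\le0$ in $Q$.
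\end{proof}

\subsection{Moser functions}

We transplant the functions of \cite{Mo} to a torus touching the inner sphere. Let $0<\ell\le(R_1-R_0)/2$, $L>0$, $\xi:=r\cos\theta$, and
\[
m_{\ell,L}:=\min\Bigl\{1,\frac1L\Bigl(\log\frac\ell d\Bigr)_+\Bigr\},\qquad d^2:=(\xi-R_0-\ell)^2+x_N^2 .
\]
As $d$ increases with $\theta$, we have $m_{\ell,L}\in\K$. In the variables $(\xi,x_N)$ the volume element is $\omega\xi^nd\xi\,dx_N$, and $R_0^n\le\xi^n\le W_\ell R_0^n$ on the support. Therefore
\begin{equation}\label{eq:moser}
\|m_{\ell,L}\|^2\le\frac{\kappa W_\ell}{2L}\Bigl(1+\frac{\lambda\ell^2}{4L}\Bigr),\qquad|\{m_{\ell,L}=1\}|\ge\frac\kappa4\ell^2e^{-2L}.
\end{equation}
Given $t>0$, choose $2L=W_\ell t^2+\lambda\ell^2/2$ and set $\phi_{t,\ell}:=t\,m_{\ell,L}$. Then
\begin{equation}\label{eq:phi}
\|\phi_{t,\ell}\|^2\le\kappa,\qquad|\{\phi_{t,\ell}=t\}|\ge\frac\kappa4\ell^2e^{-W_\ell t^2-\lambda\ell^2/2}.
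\end{equation}
For large $t$ we may take $\ell=t^{-2}$, and then $(W_\ell-1)t^2$ stays bounded. So $\phi_t:=\phi_{t,t^{-2}}$ satisfies
\begin{equation}\label{eq:phit}
\|\phi_t\|^2\le\kappa,\qquad|\{\phi_t=t\}|\ge C^{-1}t^{-4}e^{-t^2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:TM}}

By \eqref{eq:phit}, the functions $\phi_t/\sqrt\kappa$ show that both suprema are infinite for $\alpha>\kappa$, and that the first is infinite for $\alpha=\kappa$ and $q>4$. It remains to bound $\int_Au^4e^{\kappa u^2}dx$ for $u\in\K$ with $\|u\|\le1$. The other assertions then follow from $\|u\|_2\le C$ and $e^s-1\le se^s$.

We use the Moser--Trudinger inequality in the hyperbolic plane \cite{MS,AT}. In the half-plane model it states that
\begin{equation}\label{eq:hypMT}
\int_{\{s>0\}}\frac{e^{4\pi w^2}-1}{s^2}\,ds\,d\theta\le C\qquad\text{if }w\in C_c^\infty(\{s>0\}),\ \int|\nabla w|^2\le1 .
\end{equation}
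Fix $\delta\in(0,1/8)$ with $4n\delta^2<1$ and $R_0e^{2\delta}<R_1$. We split $A$ into three regions.

\emph{Step 1: the region $r>R_0e^\delta$.} Let $\chi$ be a radial cut-off equal to $0$ for $r\le R_0e^{\delta/2}$ and to $1$ for $r\ge R_0e^\delta$. The function $\zeta:=\chi(u-k)_+$ satisfies
\[
\|\nabla\zeta\|_2\le1+C\|(u-k)_+\|_2\le1+Ck^{-1}\|u\|_4^2 .
\]
We fix $k$, independent of $u$, so that $\|\nabla\zeta\|_2^2\le e^{n\delta/4}$. Then \eqref{eq:cap}, used with inner radius $R_0e^{\delta/2}$, gives $|\{\zeta>1+t\}|\le C\exp(-\kappa e^{n\delta/4}t^2)$. Since $u\le\zeta+k$ in this region, its contribution is bounded.

\emph{Step 2: the part of $\{r<R_0e^\delta\}$ away from the equator.} Let $s:=\log(r/R_0)$, and regard $U:=(\omega R_0^n)^{1/2}u$ as a function of $(s,\theta)$, even in $\theta\in(-\pi/2,\pi/2)$. Then $\kappa u^2=4\pi U^2$ and
\[
\int a|\nabla U|^2\,ds\,d\theta\le1,\qquad a:=e^{ns}\cos^n\theta .
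\]
Let $\mathcal R:=(0,2\delta)\times(-2\delta,2\delta)$. If $0<s<\delta$ and $|\theta|\ge s$, monotonicity in $\theta$ and the boundary condition give
\[
U(s,\theta)\le\frac1s\int_0^sU(s,\theta')\,d\theta'\le\frac1s\int_{(0,s)^2}|\nabla U|\le\|\nabla U\|_{L^2(\mathcal R)}\le C .
\]

\emph{Step 3: the sector $\Sigma:=\{|\theta|<s<\delta\}$.} We first localize, by a variant of the splitting in \cite{Ru}. Write $U=U_1+U_2$ in $\mathcal R$, with $U_1\in H^1_0(\mathcal R)$ and $\operatorname{div}(a\nabla U_2)=0$. The numbers $e_i:=(\int_{\mathcal R}a|\nabla U_i|^2)^{1/2}$ satisfy $e_1^2+e_2^2\le1$. Since $U_2=0$ on $\{s=0\}$, the local maximum estimate at the boundary and Poincar\'e's inequality give $|U_2|\le Ce_2$ in $\Sigma$. Let $z:=U_1/e_1$, or $z:=0$ if $e_1=0$. By the Cauchy--Schwarz inequality,
\[
U^2\le z^2+C^2\quad\text{in }\Sigma .
\]
It thus suffices to bound the integral of $z^4e^{4\pi z^2}$ over $\Sigma\cap\{|z|\ge1\}$.

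Consider the harmonic function $\psi:=1+\frac n4s+n(s^2-\theta^2)$. By the choice of $\delta$ and the bound $\log\cos\theta\ge-\theta^2$,
\[
0<\psi\le1+\frac n2(s-\theta^2)\le\sqrt a\ \text{ in }\mathcal R,\qquad\psi^2\ge1+\frac n2s\ \text{ in }\Sigma .
\]
Let $w:=\psi z\in H^1_0(\mathcal R)$. We have $|\nabla w|^2=\psi^2|\nabla z|^2+\nabla\psi\cdot\nabla(\psi z^2)$, and the last term has zero integral. Hence $\int|\nabla w|^2\le1$, and \eqref{eq:hypMT} applies to $w$ by Fatou's lemma. On $\Sigma\cap\{|z|\ge1\}$ we have $|w|\ge1$ and
\[
z^4e^{4\pi z^2}\le z^4e^{-2\pi nsz^2}e^{4\pi w^2}\le\frac C{s^2}\bigl(e^{4\pi w^2}-1\bigr).
\]
This completes the proof.\qed

\section{Existence results}\label{sec:ex}

Let $u\in\K\cap L^\infty(A)$, $u\ne0$. By $(f_2)$, the function $t\mapsto t^{-1}\int_Af(x,tu)u\,dx$ is continuous and increases strictly from $0$ to $\infty$. So there is exactly one $t_u>0$ with $t_uu\in\Ne$, and $t_u$ maximizes $J(tu)$ over $t>0$. By strict monotonicity, $t_u$ varies continuously under perturbations of $u$ or $f$ for which $\|u\|$ and the above integrals vary continuously. Furthermore,
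\begin{equation}\label{eq:test}
\int_Af(x,u)u\,dx\ge\|u\|^2\quad\Longrightarrow\quad t_u\le1\ \text{ and }\ c\le J(t_uu)<\frac12\|u\|^2 .
\end{equation}

\begin{remark}\label{rem:zero}
For \eqref{eq:model} with $\beta>2$ and any $\eps>0$, \eqref{eq:phit} shows that \eqref{eq:test} applies to $\eps\phi_t$ for large $t$. Hence $c=0$. As $J>0$ on $\Ne$, there is no ground state.
\end{remark}

\subsection{The truncated problem}

Given $0<T<\infty$ and $q\ge p$, let
\[
\tilde f(x,s):=\begin{cases}f(x,s)&\text{if }s\le T,\\ f(x,T)(s/T)^{q-1}&\text{if }s>T.\end{cases}
\]
It satisfies $(f_1)$, $(f_2)$ and $\tilde f\le C(s^{p-1}+s^{q-1})$. A tilde will denote objects associated with $\tilde f$. The use of cone invariance in the next proof follows \cite{CM,BCNS}.

\begin{lemma}\label{lem:trunc}
The problem with nonlinearity $\tilde f$ has a ground state $u$, and
\begin{equation}\label{eq:AR}
\Bigl(\frac12-\frac1p\Bigr)\|u\|^2\le\tilde J(u)=\tilde c\le c_T .
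\end{equation}
If $\|u\|_\infty<T$, then $u$ is a $T$-ground state of \eqref{eq:main}.
\end{lemma}

\begin{proof}
Extend $\tilde f$ by zero for $s<0$. Then $\tilde J$ is of class $C^1$ on $H^1_0(A)\cap L^q(A)$, which contains $\K$. Hence $t_u$ is defined, relative to $\tilde f$, for all $u\in\K\setminus\{0\}$. We minimize $\tilde J$ over $\{u\in\K\setminus\{0\}:t_u=1\}$. On this set $\tilde J(u)\ge(\frac12-\frac1p)\|u\|^2$, and $\|u\|^2\le C(\|u\|^p+\|u\|^q)$ keeps $\|u\|$ away from $0$.

By Lemma \ref{lem:cone}(i), a minimizing sequence $(u_j)$ converges along a subsequence to some $u\in\K$, weakly in $H^1_0$ and strongly in $L^p\cap L^q$. We have $\int\tilde f(x,u)u=\lim\|u_j\|^2>0$, so $u\ne0$. Moreover
\[
\tilde J(t_uu)\le\liminf\tilde J(t_uu_j)\le\lim\tilde J(u_j).
\]
Thus $t_uu$ is a minimizer, which we rename $u$.

The function $\tilde f(x,u)$ is admissible and lies in $L^m(A)$ for every $m\in[2,\infty)$. By Lemma \ref{lem:cone}(ii), $v:=(-\Delta+\lambda)^{-1}\tilde f(x,u)\in\K$. For $0<\tau<1$ let $u_\tau:=u+\tau(v-u)\in\K$ and $t_\tau:=t_{u_\tau}$. As $\tau\to0$ we have $t_\tau\to1$, and
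\[
0\le\tilde J(t_\tau u_\tau)-\tilde J(u)\le\tilde J(t_\tau u_\tau)-\tilde J(t_\tau u)=\tau\tilde J'(u)[v-u]+o(\tau).
\]
But $\tilde J'(u)[v-u]=-\|v-u\|^2$, so $v=u$. Thus $u$ is a solution. It is bounded by elliptic estimates and positive by the strong maximum principle, so it is a ground state. The remaining assertions hold because $f$ and $\tilde f$ agree for $s\le T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

We require $T_0>k$ and $2\alpha T_0^2\ge q-1$. Then $s^{q-1}e^{-\alpha s^2}$ decreases for $s\ge T$, and $q\tilde F-s\tilde f$ is constant in $s$ there. By \eqref{eq:hyp},
\[
\tilde f(x,s)\le C_0e^{\alpha s^2}\ \text{ for }s\ge0,\qquad q\tilde F(x,s)\le s\tilde f(x,s)\ \text{ for }s\ge k .
\]
Let $u$ be given by Lemma \ref{lem:trunc} and let $M:=\|u\|_\infty$. Below, $C$ depends only on the data listed in the statement. By \eqref{eq:AR}, $\mu(k)\le k^{-2}\|u\|_2^2\le C$. Since $\frac12s\tilde f-\tilde F\ge0$ everywhere,
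\[
b\ge\tilde J(u)=\int_A\Bigl(\frac12\tilde f(x,u)u-\tilde F(x,u)\Bigr)dx\ge\Bigl(\frac12-\frac1q\Bigr)\int_{\{u>k\}}\tilde f(x,u)u\,dx .
\]
Testing the equation with $(u-k)_+$, we get $D(k)\le\frac{2q}{q-2}b$. If $M>k+1$, then \eqref{eq:log} with $G=C_0e^{\alpha M^2}$ gives
\[
(M-k-1)^2\le\frac{2qb}{(q-2)\kappa}\,(\alpha M^2+C).
\]
By \eqref{eq:level}, the coefficient of $M^2$ on the right is less than $1$. So $M$ is bounded by a constant depending only on the data, and we take $T_0$ larger than this constant. By Lemma \ref{lem:trunc}, $u$ is a $T$-ground state.

In particular $c_T=c_{T_0}$. If this holds for all large $T$, then $c=\lim_{T\to\infty}c_T=c_{T_0}$, and $u$ is a ground state.\qed

\subsection{Proof of Theorem \ref{thm:crit}}

We write $f(s)$ and $F(s)$. By l'H\^opital's rule, $2sF(s)/f(s)\to1$ as $s\to\infty$. So \eqref{eq:hyp} holds for every $T$, any $\alpha>1$ and any $q$, with suitable $C_0$ and $k$. If $c<\kappa/2$, choose $b\in(c,\kappa/2)$, $\alpha$ close to $1$ and $q$ large. Theorem \ref{thm:local} then gives a ground state.

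By \eqref{eq:phit}, for every $\eps>0$ we can apply \eqref{eq:test} to $(1+\eps)\phi_t$ with $t$ large. Hence $c\le\kappa/2$. If $\gamma>3$, then $\int_Af(\phi_t)\phi_t\,dx\ge C^{-1}t^{\gamma-3}\to\infty$. So we can take $\eps=0$, and (i) follows.

To prove (ii), suppose that ground states $u$ exist along a sequence $\nu\to0$, with arbitrary $\lambda\ge0$. Constants now depend only on $A$ and $g$. We have
\begin{gather*}
sf(s)\le C\nu\bigl(1+s^4e^{s^2}\bigr),\qquad F(s)\le sf(s)\le C\nu s^2e^{9s^2/8}\qquad\text{for }s\ge0,\\
F(s)\le Cf(s)/s\qquad\text{for }s\ge1 .
\end{gather*}
Let $M:=\|u\|_\infty$. From $\|u\|^2\le\nu g(M)M^{-1}\|u\|_2^2$ and Poincar\'e's inequality we get $M\to\infty$. As $J(u)\le\kappa/2$, the norms $\|u\|$ are bounded, and
\begin{equation}\label{eq:norm}
\|u\|^2\le\kappa+2\int_AF(u)\,dx .
\end{equation}
For every $K\ge1$ we have $\int_AF(u)\,dx\le F(K)|A|+CK^{-2}\|u\|^2$. Hence $\|u\|^2\le\kappa+o(1)$. On the other hand, \eqref{eq:log} with $k=M/2$ and $G=f(M)$ gives
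\begin{equation}\label{eq:quarter}
D(M/2)\ge\frac\kappa4-o(1).
\end{equation}
So $w:=\min\{u,M/2\}\in\K$ satisfies $\|\nabla w\|_2^2\le\frac34\kappa+o(1)$. By Theorem \ref{thm:TM} with $\lambda=0$, we have $\int_Ae^{5w^2/4}dx\le C$.

Let $S:=\int_Af(u)\,dx$. By \eqref{eq:BM}, $\|u\|_m\le C_mS$ for every $m<\infty$. Splitting $A$ at the level $M/2$ and using H\"older's inequality with exponents $10$ and $10/9$, we get
\[
S\le\frac2M\|u\|^2+\int_Af(w)\,dx\le\frac CM+C\nu\|u\|_{10}\le\frac CM+C\nu S .
\]
Thus $S\le C/M$ for small $\nu$. In the same way,
\[
\int_AF(u)\,dx\le\frac C{M^2}\|u\|^2+\int_AF(w)\,dx\le\frac C{M^2}+C\|u\|_{20}^2\le\frac C{M^2}.
\]
By \eqref{eq:norm}, $\|u\|^2\le\kappa(1+C_1/M^2)$ for some $C_1$. The function $v:=(1+C_1/M^2)^{-1/2}u$ satisfies $\|\nabla v\|_2^2\le\kappa$ and $u^2\le v^2+C_1$. The endpoint case of Theorem \ref{thm:TM} now gives $\int_Au^4e^{u^2}dx\le C$. Therefore $\|u\|^2=\int_Af(u)u\,dx\le C\nu\to0$, which contradicts \eqref{eq:quarter}.\qed

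\subsection{Proof of Theorem \ref{thm:super}}

Let $u$ be given by Lemma \ref{lem:trunc} with $q=p$, and let $m:=m_{\ell,p/4}$. Since $\tilde f\ge\nu s^{p-1}$,
\[
\tilde c\le\max_{t>0}\Bigl(\frac{t^2}2\|m\|^2-\frac{\nu t^p}p\|m\|_p^p\Bigr)=\Bigl(\frac12-\frac1p\Bigr)\Bigl(\frac{\|m\|^p}{\nu\|m\|_p^p}\Bigr)^{\frac2{p-2}}.
\]
By \eqref{eq:AR}, \eqref{eq:moser} and \eqref{eq:size},
\[
\|u\|^{p-2}\le\frac4{\nu\kappa\ell^2}\Bigl(\frac{2e\kappa W_\ell(1+\lambda\ell^2/p)}p\Bigr)^{p/2}<(\kappa\Theta_T)^{\frac{p-2}2}.
\]
So $\|u\|^2<\kappa\Theta_T$.

Suppose that $\rho:=\|u\|_\infty/T\ge1$. Then $\tilde f(x,u)\le G:=\rho^{p-1}\sup_xf(x,T)$. By $(f_2)$ we also have $\tilde f(x,\rho s)\ge\rho^{p-1}f(x,s)$ for $s\le T$. Hence \eqref{eq:dens} gives
\[
\|u\|^2=\int_A\tilde f(x,u)u\,dx\ge\frac\kappa G\int_0^{\rho T}s\inf_x\tilde f(x,s)\,ds\ge\kappa\rho^2\Theta_T ,
\]
a contradiction. Therefore $\|u\|_\infty<T$, and $u$ is a $T$-ground state.\qed

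\section{Symmetry breaking in the radial case}\label{sec:rad}

We use the same spherical harmonic as \cite{BCNW1,CM,BCNS}. A comparison with the pure power replaces the second variation of $J$.

\begin{proof}[Proof of Theorem \ref{thm:break}]
Suppose that $u$ is a radial $T$-ground state, and let $E:=\|u\|^2$. We first claim that
\begin{equation}\label{eq:hardy}
2N\int_A\frac{u^2}{|x|^2}\,dx<(p-2)E .
\end{equation}
Otherwise, since $2N\le(p-2)\Lambda$, the function $u$ would attain the infimum defining $\Lambda$. This would force $f(x,u)=\Lambda u/|x|^2$. That is impossible near $|x|=R_0$, where $0<u\to0$ and $f(x,u)\le Cu^{p-1}$.

The function $\eta:=1-N\sin^2\theta$ is a spherical harmonic of degree two, and it decreases in $\theta$. If $\langle\cdot\rangle$ denotes the mean over $\mathbb S^{N-1}$, then $\langle\eta\rangle=0$ and $\langle|\nabla\eta|^2\rangle=2N\langle\eta^2\rangle$. For small $\tau>0$ let $\varphi:=1+\tau\eta>0$, so that $\varphi u\in\K$. We have
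\begin{gather*}
\|\varphi u\|^2=E+\tau^2\langle\eta^2\rangle\Bigl(E+2N\int_A\frac{u^2}{|x|^2}\,dx\Bigr),\\
\langle\varphi^p\rangle^{2/p}=1+(p-1)\tau^2\langle\eta^2\rangle+O(\tau^3).
\end{gather*}
By \eqref{eq:hardy}, $\|\varphi u\|^2<E\langle\varphi^p\rangle^{2/p}$ for small $\tau$.

Considering $\sigma\ge1$ and $\sigma\le1$ separately, we deduce from $(f_2)$ that
\[
F(x,\sigma s)\ge F(x,s)+\frac{\sigma^p-1}p\,sf(x,s)\qquad\text{for all }\sigma,s\ge0 .
\]
The function $f(x,u)u$ is radial and has integral $E$. Hence, for every $t>0$,
\[
J(t\varphi u)-J(u)\le\frac{t^2}2\|\varphi u\|^2-\frac{t^p}pE\langle\varphi^p\rangle-\Bigl(\frac12-\frac1p\Bigr)E<0 .
\]
Take $t=t_{\varphi u}$, which tends to $1$ as $\tau\to0$. For small $\tau$ we obtain an element of $\Ne$ which is bounded by $T$ and has energy below $c_T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The function $f_\beta(s):=s^{\beta-1}(e^{s^\beta}-1)$ satisfies $(f_1)$ and $(f_2)$ with $p=2\beta$, and $2\beta\ge2+2N/\Lambda$. By Theorem \ref{thm:break}, it suffices to find a $T$-ground state for some $T\le\infty$.

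(i) This is the subcritical case noted after Theorem \ref{thm:local}.

(ii) Let first $\beta=2$, and take $\ell:=\min\{1,\ell_0\}$ and $t:=4/\ell$. Then $\lambda\ell^2\le1$ and $2n\ell/R_0\le\ell^2/20$. So $(W_\ell-1)t^2\le16(e^{1/20}-1)<0.83$. By \eqref{eq:phi}, the function $\phi:=\phi_{t,\ell}$ satisfies
\[
\int_Af_2(\phi)\phi\,dx\ge4\kappa(1-e^{-16})e^{-1.33}>\kappa\ge\|\phi\|^2 .
\]
By \eqref{eq:test}, $J(t_\phi\phi)<b$ for some $b<\kappa/2$.

We now apply Theorem \ref{thm:local} to $f_\beta$ with $\beta\ge2$ close to $2$, using the common exponent $p=4$. Choose $\alpha>1$ and $q\ge4$ satisfying \eqref{eq:level}, and $C_0$ with $f_2(s)\le\frac12C_0e^{\alpha s^2}$ for all $s$. For $\beta\ge2$ and $s\ge1$ we have $f_\beta'(s)\ge2f_\beta(s)$, whence $F_\beta(s)\le f_\beta(s)$. So the second condition in \eqref{eq:hyp} holds with $k=q$, for all $\beta\ge2$.

These choices determine $T_0$, and we fix $T>\max\{T_0,\|\phi\|_\infty\}$. As $\beta\to2$, $f_\beta\to f_2$ uniformly on bounded sets. Thus, for $\beta\in[2,2+\eps)$, the first condition in \eqref{eq:hyp} holds. Since $\phi$ is bounded and has compact support, we also have $c_T\le b$ for such $\beta$. Hence a $T$-ground state exists.

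(iii) We apply Theorem \ref{thm:super} with $p=2\beta$, $\nu=T=1$ and $\ell=4^\beta$. Then $\lambda\ell^2\le1$ and $W_\ell\le e^{1/2}$. Moreover,
\[
\Theta_1=\frac1{e-1}\sum_{j\ge1}\frac1{j!\,((j+1)\beta+1)}\ge\frac{e-2}{(e-1)(\beta+\frac12)}.
\]
The right-hand side of \eqref{eq:size} decreases with $\Theta_1$. Since $(1+\frac1{2\beta})^\beta\le e^{1/2}$ and $\beta\ge2$, it is at most
\[
\frac{4e(e-2)}{(e-1)(\beta+\frac12)}\Bigl(\frac{e^{3/2}(e-1)}{e-2}\Bigr)^\beta<2\cdot11^\beta<16^\beta=\ell^2 .
\]
So \eqref{eq:size} holds. The solution found in this case satisfies $\|u\|_\infty<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\beta<2$ the growth is subcritical, and a ground state exists. For $\beta=2$ we have $\gamma=p-1>3$. The proof of Theorem \ref{thm:crit}(i) shows that $\phi=\phi_t$ satisfies $t_\phi\le1$ and $J(t_\phi\phi)<\kappa/2$ for large $t$. The argument used for Theorem \ref{thm:model}(ii) then applies unchanged, and gives a $T$-ground state for $2\le\beta<2+\eps$. In all cases Theorem \ref{thm:break} shows that the solution is nonradial.
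\end{proof}

\end{document}
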